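\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hdg}{Hdg}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bC}{\overline{C}}
\newcommand{\Hgen}{H^4_{\mathrm{gen}}}

\begin{document}
\title{Cycles on genus two modular fourfolds via the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arapura's theorem that the Hodge and Tate
conjectures hold for the universal genus two curve with a classical level
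structure. The Hodge conjecture follows for every fine level containing the
Torelli group. Arapura states it for the other fine levels as well. We do not
prove that case. We show that the vanishing statement from which it was
deduced is false, and that this case would imply the Hodge conjecture for
every product of two elliptic modular surfaces.
\end{abstract}
\maketitle

Shioda \cite{shioda} proved that elliptic modular surfaces have maximal
Picard number. Arapura \cite{arapura} studied their analogues in genus two.
These are smooth projective models $f:X\to Y$ of the universal curve over
$M_2[\Gamma]$, where the level $\Gamma$ is a subgroup of finite index in the
mapping class group. The level is \emph{classical} if it is the kernel
$\tilde\Gamma(n)$ of the map to $Sp_4(\Z/n)$ for some $n\ge3$, and
\emph{fine} if it is contained in a classical level. His main theorem
\cite[thm 4.1]{arapura} asserts (A) the Hodge conjecture for $X$ at every fine
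level, and (B) the Tate conjecture at every classical level.

The aim of this note is to give a simpler proof. We obtain all of (B), and we
obtain (A) for the levels that contain the Torelli group, which include the
classical ones. \emph{This is less than the theorem as stated: we do not
prove (A) for the remaining levels.} The published argument does not prove it
either. It uses the Kodaira--Spencer isomorphism with logarithmic poles along
the divisor of reducible curves, where that isomorphism fails. At a classical
level this can be repaired, as we do in section 3. In section 5, we give a
fine level at which the required vanishing is false even in weight four. We
also show that (A) for all fine levels would imply the Hodge conjecture for
all products of two elliptic modular surfaces, which as far as we know is
open.

Our proof runs as follows. Let $Z\subset X$ be the union of the singular
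fibres and the Weierstrass divisor. One exact sequence of sheaves shows that
every class of type $(2,2)$ is supported on $Z$. This gives the Hodge
conjecture, and it reduces the Tate conjecture in all degrees to the case of
divisors on $Z$. Since $M_2$ is affine, we can restrict once more, and we
arrive at elliptic modular surfaces and products of curves. Thus we do not need
three of the main inputs of \cite{arapura}: Raghunathan's vanishing theorem,
Weissauer's automorphic theorem on Siegel threefolds \cite{weissauer}, and
Gordon's theorem on Kuga varieties \cite{gordon}. The cases of the Tate
conjecture supplied by the last two are reproved in a few lines. We also avoid
log schemes and the Hodge theory of the Leray spectral sequence.

The plan of combining a Kodaira--Spencer computation with the Hodge--Tate
decomposition is Arapura's, and our list of vertical divisors is adapted from
his. The idea of working over $A_2$ appears in a remark of his referee
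\cite[rmk 3.3]{arapura}, which appeals to Faltings' BGG resolution.
Theorem \ref{thm:van} is a direct version of the case needed. Restricting
cohomology to the boundary is the method of Arbarello and Cornalba \cite{ac};
Payne \cite{payne} surveys its consequences for the two conjectures on
$\bM_{g,n}$. For the reduction of the Tate conjecture for divisors to
surfaces, compare Kahn \cite{kahn}.

Varieties are defined over $\overline\Q\subset\C$, and $H^i(X)$ denotes
rational singular cohomology. Statements in \cite{arapura} are numbered as in
the arXiv version.

\section{Restriction of Tate classes}

Let $X$ be smooth and projective of dimension $d$. Let $Z\subset X$ be a
divisor, and $\tilde Z$ the disjoint union of desingularizations of its
components. By Deligne \cite[3.2.17, 8.2.8]{deligne}, there is an exact
sequence of Hodge structures
\begin{equation}\label{eq:gysin}
H^2(\tilde Z)(-1)\to H^4(X)\to W_4H^4(X-Z)\to 0 .
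\end{equation}
Poincar\'e duality turns this into an isomorphism
\begin{equation}\label{eq:dual}
\ker\big[H^{2d-4}(X)\to H^{2d-4}(\tilde Z)\big]\cong
\big(W_4H^4(X-Z)\big)^\vee(-d).
\end{equation}
Since polarizable Hodge structures are semisimple, Hodge classes lift along
surjections between them.

We identify $H^{2p}(X)\otimes\Q_\ell$ with
$H^{2p}_{\text{\'et}}(X,\Q_\ell(p))$. A \emph{Tate class} is an element fixed
by the Galois group of some number field of definition. Write $T^p(X)$ for the
statement that all Tate classes of degree $2p$ are algebraic, that is,
$\Q_\ell$-linear combinations of cycle classes. The statement $T^1$ is trivial
for curves. By \cite[thm 5.2]{tate}, it is birationally invariant, it descends
along dominant rational maps, and it is stable under products. (The last point
rests on Faltings' isogeny theorem.) So we may speak of $T^1$ for any
irreducible variety.

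\begin{lemma}\label{lemma:restrict}
Let $g:X'\to X$ be a morphism of smooth projective varieties, with $X'$
possibly disconnected or empty, and let $I=\ker[H^{2p}(X)\to H^{2p}(X')]$.
Suppose that the Hodge classes in $H^{2p}(X)$ are algebraic, and that
$I^{p,p}$ is spanned by rational classes. Then $T^p(X')$ implies $T^p(X)$.
\end{lemma}

\begin{proof}
Write $\Hdg$ for the space of Hodge classes of degree $2p$, and let $\alpha$
be a Tate class on $X$. By $T^p(X')$, the class $g^*\alpha$ lies in
$$(\im g^*\cap\Hdg(X'))\otimes\Q_\ell=g^*\Hdg(X)\otimes\Q_\ell .$$
After subtracting an algebraic class, we may therefore assume that
$\alpha\in I\otimes\Q_\ell$. Faltings' Hodge--Tate decomposition
\cite{faltings} is functorial, so it gives an isomorphism
$$I\otimes\C_\ell\cong\bigoplus_a\C_\ell(p-a)^{\oplus\dim I^{a,2p-a}}$$
of modules over a decomposition group at $\ell$. As $\C_\ell(j)$ has no
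invariants for $j\ne0$, the Tate classes in $I\otimes\Q_\ell$ form a space of
dimension at most $\dim I^{p,p}$. By hypothesis, $I$ contains that many
independent algebraic classes.
\end{proof}

\begin{cor}\label{cor:affine}
Let $X$ be a smooth projective threefold, and $Z$ a divisor with $X-Z$ affine.
If $T^1$ holds for the components of $Z$, then it holds for $X$.
\end{cor}

\begin{proof}
An affine threefold has $H^4=0$. So $H^2(X)\to H^2(\tilde Z)$ is injective by
\eqref{eq:dual}. Apply the lemma and the Lefschetz $(1,1)$ theorem.
\end{proof}

\begin{lemma}\label{lemma:lefschetz}
If $d\ge3$, then $T^2(X)\Rightarrow T^1(X)\Rightarrow T^{d-1}(X)$.
\end{lemma}

\begin{proof}
Let $h$ be an ample class. The hard Lefschetz isomorphism
$h^{d-2}:H^2(X)\to H^{2d-2}(X)$ is bijective on Tate classes and on Hodge
classes. By the $(1,1)$ theorem, it is also bijective on algebraic classes.
This gives the second implication. If $T^2(X)$ holds and $\alpha$ is a Tate
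class of degree two, then $h\alpha$ is algebraic. Hence so are
$h^{d-2}\alpha$ and $\alpha$.
\end{proof}

\section{Consequences of the affineness of $M_2$}

Fix $n\ge3$. Let $U=M_2[n]$ be the moduli space of genus two curves of level
$\tilde\Gamma(n)$. It is finite over $M_2$, which is a finite quotient of
$M_{0,6}$, so it is affine. Let $Y=\bM_2[n]$ be the normalization of $\bM_2$
in $U$, and $\bC_2[n]\to Y$ the universal stable curve. Write
$D=Y-U=D_0\cup D_1$, where $D_0$ is the locus of curves with a nonseparating
node and $D_1$ the locus of curves with a separating node. Let $S\to B$ be the
elliptic modular surface of level $n$. We use the following standard
description of these spaces.

\begin{enumerate}
\item[(a)] $Y$ is Igusa's smooth projective toroidal compactification of
$A_2[n]=Y-D_0$, and $D$ has normal crossings \cite{igusa, namikawa}. At a node
of a fibre, $\bC_2[n]$ has the local equation $xy=t$ if the node is
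separating, and $xy=t^n$ if not. Here $t$ is a coordinate on $Y$ defining a
branch of $D_1$ or $D_0$ respectively.

\item[(b)] The components of $D_0$ are copies of $S$, and those of $D_1$ are
copies of $B\times B$ \cite{igusa, yamazaki, hw}. At the generic point of a
component $S$, the abelian part of the generalized Jacobian is the pullback of
the universal elliptic curve along $S\to B$. For a component $B\times B$, it
is the product of the pullbacks along the two projections.

\item[(c)] If $\cH$ is the Hodge bundle, the Kodaira--Spencer map is an
isomorphism
$$\kappa:\Sym^2\cH\xrightarrow{\ \sim\ }\Omega^1_Y(\log D_0)$$
\cite[chap IV, thms 5.7, 6.7]{fc}. On the Siegel upper half space it is
$dz_i\,dz_j\mapsto d\tau_{ij}$, up to a constant.
\end{enumerate}

By a \emph{good model} $f:X\to Y$ we mean any projective desingularization of
$\bC_2[n]$ which is unchanged over $U$ and semistable over $Y$. Thus
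$E=f^{-1}D$ has simple normal crossings, and near a critical point
\begin{equation}\label{eq:local}
f(x,y,u,v)=(xy,u,v)
\end{equation}
in coordinates for which $D$ is a union of coordinate planes. This includes
the good models of \cite{arapura}. By (a), we get one by repeatedly blowing up
the singular locus of $\bC_2[n]$. We call it the \emph{minimal} good model.
The hyperelliptic involution $\iota$ lifts to it, since the construction is
canonical.

In any good model, let $Z$ be the union of $E$ with the closure of the set of
Weierstrass points of the smooth fibres. The open set $X^o=X-Z$ does not
depend on the model.

\begin{prop}\label{prop:boundary}
$T^1$ holds for every component of $Z$.
\end{prop}

\begin{proof}
Let $B'\to B$ be a connected finite \'etale cover. Then $S'=S\times_BB'$ is the
elliptic modular surface of a torsion free subgroup of finite index in
$SL_2(\Z)$. By Shioda \cite{shioda}, $H^{1,1}(S')$ is spanned by divisors.
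Lemma \ref{lemma:restrict}, with $X'$ empty, gives $T^1(S')$.

By (b) and corollary \ref{cor:affine}, it follows that $T^1$ holds for
$\bM_2[n]$, for every $n\ge3$. A level two structure labels the Weierstrass
points, so each horizontal component of $Z$ is dominated by $\bM_2[2n]$. This
settles the horizontal components.

Next, $T^1$ holds for the threefolds
\begin{equation}\label{eq:list}
S'\times\PP^1,\qquad B'\times B'\times\PP^1,\qquad S'\times B',\qquad
S'\times_{B'}S'.
\end{equation}
The first three are products. The last has only ordinary double points, which
lie over the cusps. Blow them up, and remove the fibres over the cusps along
with the two divisors where a coordinate lies on the zero section. What
remains is affine over an affine curve. Each surface removed is rational or
birational to $S'$, so corollary \ref{cor:affine} applies.

It remains to dominate a component $E'$ of $E$ by one of the threefolds
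\eqref{eq:list}. Since $f$ is flat, $D'=f(E')$ is a component of $D$. By
\eqref{eq:local}, each component of the critical locus of $f$ is finite
\'etale over a component of $D$. Every component of a singular fibre passes
through a node, so $E'$ contains a surface which is finite \'etale over $D'$.
We have $\pi_1(S)=\pi_1(B)$, because $S\to B$ has a section and the vanishing
cycles generate $\pi_1$ of a smooth fibre. So this surface is covered by
$\Sigma=S'$ or $\Sigma=B'\times B'$, for some $B'$. Over the function field of
$\Sigma$, the smooth generic fibre of $E'\to D'$ acquires a rational point.
The component through this point is $\PP^1$ or an elliptic curve. In the
second case it is a quotient of the generalized Jacobian, so it is isogenous
to one of the pullbacks in (b). In either case, $E'$ is dominated by a
threefold in \eqref{eq:list}.
\end{proof}

\section{Vanishing in type $(2,2)$}

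Let $X$ be the minimal good model of level $n$, and put $E_0=f^{-1}D_0$. Set
$$\Omega^p_\X=\Omega^p_X(\log E_0),\qquad
\Omega^p_\Y=\Omega^p_Y(\log D_0),\qquad \omega=\omega_{X/Y}.$$
No poles are allowed along $D_1$. We have $f_*\omega=\cH$ and
$R^1f_*\OO_X=\cH^\vee$. A superscript $\pm$ denotes an eigenspace of $\iota$.

\begin{thm}\label{thm:van}
$H^q(X,\Omega^2_\X)^-=0$ for all $q$.
\end{thm}

\begin{proof}
Let $N\subset X$ be the surface of separating nodes. We first construct an
equivariant exact sequence
\begin{equation}\label{eq:four}
0\to f^*\Omega^2_\Y\to\Omega^2_\X\xrightarrow{\ \theta\ }
f^*\Omega^1_\Y\otimes\omega\to Q\to0
\end{equation}
in which $Q$ is a sheaf on $N$ with trivial action of $\iota$. Away from $N$,
the sequence
\begin{equation}\label{eq:cotangent}
0\to f^*\Omega^1_\Y\to\Omega^1_\X\to\omega\to0
\end{equation}
is exact, and its second exterior power gives \eqref{eq:four} with $Q=0$. Near
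a point of $N$, use the coordinates \eqref{eq:local}, with $t=xy$ defining
$D_1$. Then $\Omega^1_\Y$ has a basis $dt,\eta_1,\eta_2$, where $\eta_1$ is
$du$ or $du/u$ and $\eta_2$ is $dv$ or $dv/v$. A basis of $\Omega^1_\X$ is
$dx,dy,\eta_1,\eta_2$, and $\omega$ is generated by $e=dx/x=-dy/y$. The map
$\theta$ is given by
\begin{align*}
\eta_i\wedge dx&\mapsto x\,\eta_i\otimes e, & dy\wedge dx&\mapsto dt\otimes e,\\
\eta_i\wedge dy&\mapsto -y\,\eta_i\otimes e, & \eta_1\wedge\eta_2&\mapsto0 .
\end{align*}
So it extends across $N$. Its kernel has the basis $\eta_1\wedge\eta_2$,
$\eta_1\wedge dt$, $\eta_2\wedge dt$, and its cokernel $Q$ is the free
$\OO_N$-module on the $\eta_i\otimes e$. The involution fixes a separating
node and preserves both branches. Hence it fixes $e|_N$, which is determined
by its residue, and it acts trivially on $Q$.

Now take direct images in \eqref{eq:four} and pass to $(-1)$-eigenspaces. The
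sheaf $Q$ contributes nothing. The involution acts by $+1$ on $f_*\OO_X$ and
$R^1f_*\omega$, and by $-1$ on $\cH$ and $\cH^\vee$. We obtain an exact
sequence
$$0\to(f_*\Omega^2_\X)^-\to\Omega^1_\Y\otimes\cH\xrightarrow{\ \delta\ }
\Omega^2_\Y\otimes\cH^\vee\to(R^1f_*\Omega^2_\X)^-\to0 .$$
By the Leray spectral sequence, it suffices to show that $\delta$ is an
isomorphism.

Over $U$, the connecting map $\cH\to\Omega^1_\Y\otimes\cH^\vee$ of
\eqref{eq:cotangent} is the adjoint of $\kappa$. Therefore
$$\delta(\xi\otimes s)(s')=\pm\,\xi\wedge\kappa(ss')$$
over $U$, and by continuity over $Y$. Fix a point of $Y$ and a basis $a,b$ of
the fibre of $\cH$ there. By (c), we may regard $a^2,ab,b^2$ as a basis of the
fibre of $\Omega^1_\Y$. If $\delta$ kills $\xi\otimes a+\xi'\otimes b$, then
$$\xi\wedge a^2+\xi'\wedge ab=0,\qquad \xi\wedge ab+\xi'\wedge b^2=0 .$$
The first equation puts $\xi$ and $\xi'$ in the span of $a^2,ab$, and the
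second puts them in the span of $ab,b^2$. So both are multiples of $ab$, and
then the equations force both to vanish. Thus $\delta$ is a fibrewise injective
map between bundles of rank six.
\end{proof}

\begin{cor}\label{cor:van}
The Hodge structure $W_4H^4(X^o)$ has no part of type $(2,2)$.
\end{cor}

\begin{proof}
This Hodge structure is the image of the composite
$$H^4(X)\to H^4(X-E_0)\to H^4(f^{-1}U)\to H^4(X^o).$$
By \cite[3.2.13]{deligne}, $Gr_F^2H^4(X-E_0,\C)=H^2(X,\Omega^2_\X)$. Since
$Gr_F^2$ is exact, the theorem shows that the anti-invariant part of the image
has no $(2,2)$ part.

The invariant part of the image is zero. Indeed, $f^{-1}U/\iota$ is a smooth
conic bundle over $U$, and the class $w$ of the branch divisor has degree six
on its fibres. By Leray--Hirsch,
$$H^4(f^{-1}U)^+=H^4(U)\oplus w\cdot H^2(U).$$
The first summand is zero because $U$ is an affine threefold, and $w$
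restricts to zero on $X^o$.
\end{proof}

\section{The two conjectures}

At a general fine level $\Gamma$, all we need to know about a good model $X$ is
that it is a smooth projective compactification of the universal curve over
$M_2[\Gamma]$ by a divisor $E$. We define $Z$ and $X^o$ as before. Recall that
the Torelli group is the kernel of the map from the mapping class group to
$Sp_4(\Z)$.

\begin{thm}\label{thm:main}
Let $X$ be a good model of fine level $\Gamma$.
\begin{enumerate}
\item[(A)] If $\Gamma$ contains the Torelli group, then $X$ satisfies the
Hodge conjecture.
\item[(B)] If $\Gamma$ is classical, then $X$ satisfies the Tate conjecture.
\end{enumerate}
\end{thm}

\begin{proof}
Every subgroup of finite index in $Sp_4(\Z)$ is a congruence subgroup
\cite{bms}, so in both cases $\Gamma$ contains a classical level. The variety
$X^o$ of that level is a finite \'etale cover of ours, and pullback along such
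a cover is injective on cohomology. So corollary \ref{cor:van} holds at level
$\Gamma$.

By \eqref{eq:gysin}, a Hodge class in $H^4(X)$ is then the image of a Hodge
class in $H^2(\tilde Z)$. The latter is algebraic by the $(1,1)$ theorem.
Degrees two and six are covered by the $(1,1)$ and hard Lefschetz theorems.
This proves (A).

For (B), proposition \ref{prop:boundary} gives $T^1(\tilde Z)$. Since
$\dim\tilde Z=3$, lemma \ref{lemma:lefschetz} gives $T^2(\tilde Z)$. By
\eqref{eq:dual} and corollary \ref{cor:van}, the kernel of
$H^4(X)\to H^4(\tilde Z)$ has no $(2,2)$ part. So (A) and lemma
\ref{lemma:restrict} give $T^2(X)$. Finally, $T^1(X)$ and $T^3(X)$ follow from
lemma \ref{lemma:lefschetz}.
\end{proof}

\section{The remaining levels}

This section is not used above. It explains the hypothesis in theorem
\ref{thm:main}(A).

In \cite{arapura}, the Hodge conjecture at an arbitrary fine level is deduced
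from theorem 3.1 of that paper, which asserts that
$$\Omega^1_Y(\log D)\otimes\cH\to\Omega^2_Y(\log D)\otimes\cH^\vee$$
is an isomorphism. The proof there quotes (c) with $D$ in place of $D_0$. At a
classical level, (c) gives $c_1(\Omega^1_Y(\log D))=3c_1(\cH)+[D_1]$. So the
first Chern classes of these two bundles differ by $2[D_1]\ne0$, and the
bundles are not isomorphic. We now show that at other levels corollary
\ref{cor:van} itself can fail.

For an irreducible fourfold $P$, put $\Hgen(P)=\varinjlim W_4H^4(V)$, where $V$
runs over the smooth dense Zariski open sets. This Hodge structure is a
birational invariant. By transfer, pullback along a dominant rational map of
fourfolds is injective on it, and $\Hgen(P/G)=\Hgen(P)^G$ for a finite group
$G$. Suppose that $P$ is smooth and projective. Then \eqref{eq:gysin} shows
that $\Hgen(P)$ is a quotient of $H^4(P)$ with the same $(4,0)$ part. It also
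shows that $P$ satisfies the Hodge conjecture if and only if $\Hgen(P)$
contains no nonzero Hodge class.

We produce levels as follows. Let $U'\to M_{0,6}$ be a connected finite \'etale
cover, and let $\cC\to U'$ be a family of genus two curves branched at the
corresponding six points. Then $U'$ is finite \'etale over the moduli stack of
genus two curves, so it corresponds to a subgroup $\Gamma'$ of finite index in
the mapping class group. Hence $\cC$ is dominated by any good model of the fine
level $\Gamma'\cap\tilde\Gamma(3)$.

\begin{prop}\label{prop:example}
There is a fine level for which $\Hgen(X)^{2,2}\ne0$.
\end{prop}

\begin{proof}
It suffices to show that $\Hgen(\cC)^{2,2}\ne0$ for the family
$$\cC:\quad y^2=x(x-1)(a_1^9-x)(a_2^9-x)(a_3^9-x),$$
taken over the set of $(a_1,a_2,a_3)$ for which the roots are distinct. Let $C$
be the smooth projective curve $w^2=u^9-1$, and let $(u_i,w_i)$, $0\le i\le3$,
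be coordinates on $C^4$. The formulas
$$x=u_0^9,\qquad a_i=u_0u_i,\qquad y=x^2w_0w_1w_2w_3$$
identify $\cC$ birationally with $C^4/G$. Here $G$ is generated by the even
sign changes of the $w_i$ and by the substitutions
$(\zeta^{-1}u_0,\zeta u_1,\zeta u_2,\zeta u_3)$, $\zeta\in\mu_9$.

Under $\mu_9$, the space $H^1(C,\C)$ splits into eigenlines $L_j$, for
$0\ne j\in\Z/9$. For $1\le j\le4$, the line $L_j$ is spanned by the holomorphic
form $u^{j-1}du/w$. The other lines have type $(0,1)$. The sum
$$\bigoplus_{k\in(\Z/9)^*}L_{4k}\otimes L_k\otimes L_k\otimes L_{2k}$$
is the complexification of a Hodge substructure $M\subset H^4(C^4)^G$, which is
irreducible as a rational representation of $\mu_9^4$. The summand $k=1$ has
type $(4,0)$. So the equivariant map $M\to\Hgen(C^4)$ is nonzero, and hence
injective. Its image lies in $\Hgen(C^4)^G=\Hgen(\cC)$. The summand $k=4$ is
$L_7\otimes L_4\otimes L_4\otimes L_8$, which has type $(2,2)$.
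\end{proof}

The second paragraph of the proof of corollary \ref{cor:van} is valid at every
fine level, with $U=M_2[\Gamma]$. It shows that $\Hgen(X)$ is a quotient of the
weight four part of $H^4(f^{-1}U)^-=H^3(U,R^1f_*\Q)$. So the proposition gives
a counterexample, in weight four, to the vanishing of $Gr^2_FH^3(U,R^1f_*\C)$
stated in \cite[cor 3.2]{arapura}. It is not a counterexample to the Hodge
conjecture. The next result shows what a proof at all fine levels would have to
include.

\begin{prop}\label{prop:products}
Suppose that the Hodge conjecture holds for the good models of every fine
level. Then it holds for $S_1\times S_2$, where $S_1$ and $S_2$ are the
elliptic modular surfaces of any two torsion free subgroups of finite index in
$SL_2(\Z)$.
\end{prop}

\begin{proof}
For $a\ne0,\pm1$, the genus two curve $z^2=u(u^2-a)(u^2-a^{-1})$ has
automorphisms
$$g(u,z)=(-u,iz),\qquad\sigma(u,z)=(1/u,z/u^3),$$
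with $g^2=\iota$ and $\sigma g\sigma=g^{-1}$. Its quotient by $\sigma$ is
$$q^2=(p+2)(p^2-2-a-a^{-1}),\qquad p=u+1/u,\quad q=z(u+1)/u^2 .$$
These quotients form a smooth nonisotrivial family of elliptic curves. Over a
suitable connected finite \'etale cover $B_j$ of $\C-\{0,\pm1\}$, this family
therefore maps dominantly to $S_j$. Let $P_j$ be a smooth projective model of
the genus two family over $B_j$, chosen so that $g$, $\sigma$ and the map to
$S_j$ are regular. The involution $\iota$ of $P_j$ covers fibrewise inversion
on $S_j$.

Let $a$ and $b$ denote the parameters on $B_1$ and $B_2$, and let $r$ be the
coordinate on $\C^*$. Consider the family
$$\cC:\quad y^2=x(x-a)(x-a^{-1})(x-r^4b)(x-r^4b^{-1})$$
over the open subset of $B_1\times B_2\times\C^*$ where the roots are distinct.
This base is finite \'etale over $M_{0,6}$, because the ratios of the nonzero
roots define an isogeny of tori in the variables $(a,b,r)$. Solving
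$$u_1^2=x,\qquad z_1^2=u_1(x-a)(x-a^{-1}),\qquad u_2=u_1/r^2,\qquad
z_2=y/(r^5z_1)$$
gives a point of $P=P_1\times P_2$, well defined up to a power of
$\gamma=(g,g^{-1})$. So $\cC$ dominates $P/\langle\gamma\rangle$. By
hypothesis, $\Hgen(P)$ then contains no nonzero $\gamma$-invariant Hodge class.

Let $N_j\subset H^2(S_j)$ be the orthogonal complement of the divisor classes.
Inversion acts on it by $-1$, since $S_j/\pm1$ is ruled. By the K\"unneth and
hard Lefschetz theorems, $H^4(S_1\times S_2)$ is spanned by $N_1\otimes N_2$
and multiples of divisor classes. So $N_1\otimes N_2$ surjects onto
$\Hgen(S_1\times S_2)$.

Let $\beta$ be a Hodge class in $\Hgen(S_1\times S_2)\subseteq\Hgen(P)$. It is
fixed by $\gamma^2=(\iota,\iota)$ and by $\tau=(\sigma,1)$, and it is negated
by $(\iota,1)$. The Hodge class $\beta+\gamma^*\beta$ is $\gamma$-invariant, so
$\gamma^*\beta=-\beta$. Thus $\tau\gamma\tau$ negates $\beta$, while
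$(\iota,1)\gamma$ fixes it. These two automorphisms are equal, so $\beta=0$.
\end{proof}

\end{document}
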